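# Strongly asymptotic ℓ_p spaces and minimality: a proof from Khintchine's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth, Ferenczi, Kutzarova and Odell proved that a minimal Banach space with a strongly asymptotic $\ell_p$ basis, $p<\infty$, embeds into $\ell_p$. They also proved that the basis is equivalent to the unit vector basis if $2\le p<\infty$, or if the space is complementably minimal and $1\le p\le\infty$. We give a short proof of the strongest form of their theorem. It uses no structure theory of $L_p$ or of Banach lattices, and the only result quoted is Khintchine's inequality.

## 1. The theorem, earlier work, and what is new

Let $X$ be a real or complex Banach space with a normalized basis $(e_i)$. Write
$$X(I)=[e_i]_{i\in I},\qquad E_n=[e_i]_{i\le n},\qquad X_m=[e_i]_{i>m}.$$
The basis is *strongly asymptotic $\ell_p$* if there are $C\ge1$ and an increasing $f:\mathbb N\to\mathbb N$ such that
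$$C^{-1}\Big(\sum_{j=1}^k\|x_j\|^p\Big)^{1/p}\le\Big\|\sum_{j=1}^k x_j\Big\|\le C\Big(\sum_{j=1}^k\|x_j\|^p\Big)^{1/p}\tag{A}$$
for every $k$ and all disjointly supported $x_1,\dots,x_k\in X_{f(k)}$. Zero vectors are allowed, and for $p=\infty$ we use the maximum.

**Theorem** ([DFKO, Theorems 9 and 14]). *Let $(e_i)$ be a normalized strongly asymptotic $\ell_p$ basis of $X$.*

**(a)** *Let $1\le p<\infty$. Suppose that for every partition $\mathbb N=I\cup J$, the space $X$ embeds into $X(I)$ or into $X(J)$. If $p<2$, then $X$ embeds into $\ell_p$. If $p\ge2$, then $(e_i)$ is equivalent to the unit vector basis of $\ell_p$.*

**(b)** *Let $1\le p\le\infty$. Suppose that for every partition $\mathbb N=I\cup J$, the space $X$ embeds complementably into $X(I)$ or into $X(J)$. Then $(e_i)$ is equivalent to the unit vector basis of $\ell_p$ (of $c_0$ if $p=\infty$).*

A space is *minimal* if it embeds into each of its infinite-dimensional closed subspaces, and *complementably minimal* if it does so complementably. Such spaces satisfy the hypotheses of (a) and (b) respectively, because $I$ or $J$ is infinite. So the Theorem contains the summary version, [DFKO, Theorem 1].

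### The known proof

The only proof I know is the original one. Ferenczi and Rosendal later showed that a strongly asymptotic $\ell_p$ space not containing $\ell_p$, $p<\infty$, is "tight with constants" [FR1]. They describe that result as essentially due to [DFKO]; see [FR2].

The original proof first embeds $X$ uniformly into its tails, by Baire category. For (a), it then uses a lemma of Johnson [J] and a theorem of Lindenstrauss and Pełczyński [LP] to embed $X$ into $L_p$. The remaining work is done by different structure theorems in each case.

| Case | Quoted in [DFKO] | Used here |
|---|---|---|
| (a), $1<p<2$ | Dor's theorem [D]; unconditionality of the Haar system; Johnson's criterion for embedding into $\ell_p$ [AO, Theorem 30] | concavity of $t^{p/2}$ |
| (a), $p=1$ | Dor's theorem; a tree criterion for embedding into $\ell_1$ [AO, Proposition 31] | the same argument |
| (a), $p>2$ | the $\ell_p$ versus $\ell_2^n$ dichotomy of [DS] and [JMST] | one random colouring |
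| (b) | the Casazza–Kalton theorem on complemented unconditional sequences [CK, Theorem 3.6], with the corrections in [DFKO, Remark 15] | duality and Cauchy–Schwarz |

### What is new

The contribution is the proof, which needs none of the theorems in the middle column and no embedding into $L_p$. Its main new step is Proposition 3. For $p<2$, the $p$-th power of the square function norm has diminishing increments. This turns the estimate (A), which holds for $k$ vectors at a time, directly into an infinite $\ell_p$-decomposition. A second simplification is to carry the projection through Johnson's lemma. Part (b) then reduces by duality to the case $p\ge2$ and a short computation in $\ell_1^N$.

Several ingredients are known, and I prove them in the form needed.

- Lemma 1 is [DFKO, Propositions 8 and 13]. Baire category is replaced by a choice of intervals in the spirit of [FR1].
- The rounding in Lemma 2 is the standard proof of Johnson's lemma, and its use here follows [DFKO].
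- Square functions and the splitting of a blocking into even and odd parts are classical devices.
- Inequality (5) is a crude form of Rosenthal's inequality [R]. Random subsets and partitions are used for related purposes in [JMST] and [CK].
- Proposition 5 is a local form of the Lindenstrauss–Pełczyński theorem on unconditional bases of $\ell_1$ [LP].

An appendix, which is not part of the proof, answers Question 4 of [DFKO].

## 2. Reduction to finite dimensions

By (A), $\|x-y\|\le C^2\|x+y\|$ for disjointly supported $x,y\in X_{f(2)}$. Hence $(e_i)$ is unconditional. After renorming, rescaling the $e_i$ and changing $C$, we assume that **$(e_i)$ is normalized and 1-unconditional**. We identify vectors with their coefficient sequences. Thus $|x|\le|y|$ implies $\|x\|\le\|y\|$, and every coefficient of $x$ has modulus at most $\|x\|$.

Call a linear map $T:E\to Y$ a *$K$-embedding* if $\|x\|\le\|Tx\|\le K\|x\|$ for all $x$. Call it *split* if it also has a left inverse $R:Y\to E$ with $\|R\|\le1$. Every isomorphic embedding with complemented range is a multiple of a split $K$-embedding for some $K$.

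In the next two lemmas we assume the hypotheses of (a) or of (b). The word "split" in parentheses applies in case (b).

**Lemma 1.** *There is $K$ such that $X$ has a (split) $K$-embedding into every $X_m$.*

*Proof.* Let $d(I)\in[1,\infty]$ be the infimum of those $K$ for which $X$ has a (split) $K$-embedding into $X(I)$. Enlarging $I$ does not increase $d(I)$. So if the lemma fails, then $d((m,\infty))\to\infty$.

Let $l<m$. Moving $e_1,\dots,e_l$ to $e_{m-l+1},\dots,e_m$ and fixing $e_i$ for $i>m$ gives an isomorphism of $X(\mathbb N\setminus(l,m])$ onto $X_{m-l}$. This map and its inverse have norm at most $l+1$. Hence, for fixed $l$, we have $d(\mathbb N\setminus(l,m])\to\infty$ as $m\to\infty$.

We can therefore cut $\mathbb N$ into successive intervals $I_1,I_2,\dots$ with $d(\mathbb N\setminus I_j)>j$. Let $I$ be the union of the odd-numbered intervals and $J$ the union of the even-numbered ones. Each misses infinitely many $I_j$, so $d(I)=d(J)=\infty$. This contradicts the hypothesis. ∎

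**Lemma 2.** *There is $L$ such that every $E_n$ has a (split) $L$-embedding $T_n$ into some $\ell_p^N$.*

*Proof.* Fix $n$ and put $\delta=1/(2n^2K)$. Let $V$ be a finite $\delta$-net in the unit ball of $\ell_\infty^n$, and let $k=|V|$. Take a (split) $K$-embedding $T:X\to X_{f(k)}$. Put $y_i=Te_i$ and $u=\sum_{i\le n}|y_i|$, so that $\|u\|\le nK$.

For each $s\in\operatorname{supp}u$, choose $v(s)\in V$ within $\delta$ of $(y_i(s)/u(s))_{i\le n}$. Let $W$ be the span of the restrictions of $u$ to the level sets of $v$. These are at most $k$ disjointly supported vectors in $X_{f(k)}$. By (A), $W$ is $C^2$-isomorphic to some $\ell_p^N$.

Define $z_i(s)=v_i(s)u(s)$ on $\operatorname{supp}u$, and $z_i(s)=0$ elsewhere. Then $z_i\in W$ and $|z_i-y_i|\le\delta u$, so $\|z_i-y_i\|\le1/(2n)$. The map $S:E_n\to W$ with $Se_i=z_i$ therefore satisfies $\|S-T|_{E_n}\|\le\frac12$. Hence $2S$ is a $(2K+1)$-embedding.

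In the split case, let $R$ be the left inverse of $T$, and let $Q:W\to E_n$ be $R|_W$ followed by the coordinate projection onto $E_n$. Then $\|Q\|\le1$ and $\|QS-\mathrm{Id}\|\le\frac12$. So $\frac12(QS)^{-1}Q$ is a left inverse of $2S$ of norm at most $1$.

In both cases $L=C^2(2K+1)$ works. ∎

### The square function

Let $p<\infty$. Khintchine's inequality [LT, Theorem 2.b.3] says that there is $B=B(p)\ge1$ such that, for independent uniform signs $\varepsilon_i$ and all scalars $c_i$,
$$B^{-1}\Big(\sum|c_i|^2\Big)^{p/2}\le\mathbb E\Big|\sum\varepsilon_ic_i\Big|^p\le B\Big(\sum|c_i|^2\Big)^{p/2}.$$
Given an $L$-embedding $T_n:E_n\to\ell_p^N$, write $t_i=T_ne_i$. For $x=\sum a_ie_i\in E_n$ define
$$\Phi_n(x)=B\sum_{s=1}^N\Big(\sum_{i=1}^n|a_it_i(s)|^2\Big)^{p/2}.\tag{1}$$
For every choice of signs, $\|\sum\varepsilon_ia_it_i\|_p$ lies between $\|x\|$ and $L\|x\|$. Take $p$-th powers, average, and apply Khintchine's inequality in each coordinate $s$. With $M=B^2L^p$ this gives
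$$\|x\|^p\le\Phi_n(x)\le M\|x\|^p\qquad(x\in E_n).\tag{2}$$

## 3. Three consequences of (2)

In this section, $(e_i)$ is any normalized 1-unconditional basis of a space $X$ for which there are $L$-embeddings $T_n:E_n\to\ell_p^{N(n)}$, with $L$ independent of $n$.

**Proposition 3.** *If $1\le p<2$ and the left inequality in (A) holds, then $X$ embeds into $\ell_p$.*

*Proof.* All vectors in this proof are finitely supported. Let $\Phi(x)$ be the limit of $\Phi_n(x)$ along a fixed free ultrafilter. Then $\Phi$ satisfies (2).

Since $p/2<1$, the quantity $(\alpha+\beta)^{p/2}-\alpha^{p/2}$ is nonincreasing in $\alpha\ge0$ for each $\beta\ge0$. Applying this to each term of (1), and passing to the limit, gives
$$\Phi(u+y)-\Phi(u)\le\Phi(x+y)-\Phi(x)\quad\text{if }|x|\le|u|\text{ and }y\text{ is disjoint from }u.\tag{3}$$

Put $u_n=e_1+\dots+e_n$, with $u_0=0$, and put $c=C^{-p}$.

*Claim. For every $n\ge0$ and $\eta>0$ there is $m>n$ such that*
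$$\Phi(u_n+y)-\Phi(u_n)\ge c\|y\|^p-\eta\qquad\text{for all }y\in X_m.\tag{4}$$

Suppose not, and fix $k>\Phi(u_n)/\eta$. There are then successive vectors $y_1,\dots,y_k$, supported beyond both $n$ and $f(k)$, each violating the inequality in (4). Using (A) and (2), and then adding the $y_j$ one at a time with (3), we get
$$\begin{aligned}
c\sum_j\|y_j\|^p\le\Phi\Big(u_n+\sum_jy_j\Big)
&\le\Phi(u_n)+\sum_j\big(\Phi(u_n+y_j)-\Phi(u_n)\big)\\
&\le\Phi(u_n)+c\sum_j\|y_j\|^p-k\eta .
\end{aligned}$$
This contradicts the choice of $k$ and proves the Claim.

Set $n_0=0$, and let $n_j$ be the $m$ given by the Claim for $n=n_{j-1}$ and $\eta=2^{-j}$. Put $F_j=[e_i]_{n_{j-1}<i\le n_j}$. Let $x=x_1+\dots+x_l$ have norm one, with $x_j\in F_j$. Put
$$\sigma_j=x_j+x_{j-2}+x_{j-4}+\cdots,\qquad\sigma_0=\sigma_{-1}=0.$$
For $j\ge2$ we have $|\sigma_{j-2}|\le u_{n_{j-2}}$ and $x_j\in X_{n_{j-1}}$. So (3) and (4) give
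$$\Phi(\sigma_j)-\Phi(\sigma_{j-2})\ge c\|x_j\|^p-2^{1-j}.$$
By (2) this also holds for $j=1$. Summing over $j$,
$$c\sum_j\|x_j\|^p\le\Phi(\sigma_l)+\Phi(\sigma_{l-1})+2\le2M+2 .$$
On the other hand, the case $x=0$ of (3) says that $\Phi$ is subadditive on disjoint vectors. Hence
$$1\le\Phi(x)\le\sum_j\Phi(x_j)\le M\sum_j\|x_j\|^p.$$
By homogeneity and density, $X$ is isomorphic to $(\sum_j F_j)_{\ell_p}$. Each $F_j\subset E_{n_j}$ has an $L$-embedding into some $\ell_p^N$, so $X$ embeds into $\ell_p$. ∎

This also gives the blocking asserted in [DFKO, Remark 10].

**Proposition 4.** *If $2\le p<\infty$ and the right inequality in (A) holds, then $(e_i)$ is equivalent to the unit vector basis of $\ell_p$.*

*Proof.* Put $r=p/2\ge1$, and let $x=\sum a_ie_i\in E_n$. By (1), $\sum_i\Phi_n(a_ie_i)\le\Phi_n(x)$, with equality if $p=2$. Together with (2), this settles the case $p=2$, and it gives $\sum|a_i|^p\le M\|x\|^p$ in general. It remains to prove the reverse estimate when $r>1$.

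Colour $1,\dots,n$ independently and uniformly with $k$ colours, and let $A_1,\dots,A_k$ be the colour classes. Put $\theta=\min(1,r-1)>0$. For all $w_1,\dots,w_n\ge0$,
$$\mathbb E\sum_{j=1}^k\Big(\sum_{i\in A_j}w_i\Big)^r\le2^{r-1}\Big(\sum_iw_i^r+k^{-\theta}\Big(\sum_iw_i\Big)^r\Big).\tag{5}$$
To see this, assume by homogeneity that $\sum w_i=1$. Let $Z_i$ be the sum of the $w_l$ over those $l\ne i$ that have the same colour as $i$. Then $0\le Z_i\le1$ and $\mathbb EZ_i\le1/k$. By Jensen's inequality, $\mathbb EZ_i^{r-1}\le\mathbb EZ_i^\theta\le k^{-\theta}$. So the left side of (5) equals
$$\sum_iw_i\,\mathbb E(w_i+Z_i)^{r-1}\le2^{r-1}\sum_iw_i\big(w_i^{r-1}+k^{-\theta}\big),$$
which proves (5).

Put $D=2^{r-1}C^pM$, and fix $k$ with $Dk^{-\theta}\le\frac12$. Suppose $x\in E_n\cap X_{f(k)}$, and let $x_j$ be the restriction of $x$ to $A_j$. Apply (5) with $w_i=|a_it_i(s)|^2$ and sum over $s$. With (A) and (2) this yields
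$$\begin{aligned}
\|x\|^p\le C^p\,\mathbb E\sum_j\Phi_n(x_j)
&\le2^{r-1}C^p\Big(\sum_i\Phi_n(a_ie_i)+k^{-\theta}\Phi_n(x)\Big)\\
&\le D\sum_i|a_i|^p+\tfrac12\|x\|^p .
\end{aligned}$$
Thus $\|x\|^p\le2D\sum|a_i|^p$ for all finitely supported $x\in X_{f(k)}$. Restoring the first $f(k)$ coordinates changes only the constant. ∎

**Proposition 5.** *If $p=1$ and the $T_n$ are split, then $(e_i)$ is equivalent to the unit vector basis of $\ell_1$.*

*Proof.* Let $x=\sum a_ie_i\in E_n$. Since $\|t_i\|_1\ge1$, the triangle inequality in $\ell_2^n$ gives
$$\Big(\sum_i|a_i|^2\Big)^{1/2}\le\Big\|\sum_s\big(|a_it_i(s)|\big)_{i\le n}\Big\|_2\le\Phi_n(x)\le M\|x\|.\tag{6}$$
Let $R_n$ be a left inverse of $T_n$ with $\|R_n\|\le1$. Write $\sum_i\rho_i(s)e_i$ for the image under $R_n$ of the $s$-th unit vector of $\ell_1^N$. By (6), $(\sum_i|\rho_i(s)|^2)^{1/2}\le M$ for every $s$. Since $R_nt_i=e_i$, we have $\sum_st_i(s)\rho_i(s)=1$ for every $i$. By Cauchy–Schwarz,
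$$\|x\|\le\sum_i|a_i|\le\sum_s\sum_i|a_it_i(s)|\,|\rho_i(s)|\le M\Phi_n(x)\le M^2\|x\|.\qquad∎$$

## 4. Proof of the Theorem

Part (a) follows from Lemma 2 and Propositions 3 and 4.

In part (b), Lemma 2 gives split $L$-embeddings $T_n:E_n\to\ell_p^N$, with left inverses $R_n$ of norm at most $1$. Propositions 4 and 5 settle the cases $2\le p<\infty$ and $p=1$.

In the remaining cases, the conjugate exponent $q$ satisfies $2<q<\infty$ or $q=1$. The biorthogonal functionals $(e_i^*)$ form a normalized 1-unconditional basis of their closed span, and $[e_i^*]_{i\le n}=E_n^*$ isometrically. The map $LR_n^*:E_n^*\to\ell_q^N$ is a split $L$-embedding, with left inverse $L^{-1}T_n^*$.

Moreover, $(e_i^*)$ satisfies the right inequality in (A) with exponent $q$. Indeed, let $x_1^*,\dots,x_k^*$ be disjointly supported beyond $f(k)$. Given $x\in X$, let $x_j$ be its restriction to $\operatorname{supp}x_j^*$. Hölder's inequality and the left inequality in (A) give
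$$\Big|\sum_jx_j^*(x)\Big|\le\sum_j\|x_j^*\|\,\|x_j\|\le C\Big(\sum_j\|x_j^*\|^q\Big)^{1/q}\|x\|.$$

By Proposition 4 or 5, $(e_i^*)$ is equivalent to the unit vector basis of $\ell_q$. Dualizing in each $E_n$ shows that $(e_i)$ is equivalent to the unit vector basis of $\ell_p$, or of $c_0$ if $p=\infty$. ∎

## Appendix. Colour classes cannot be replaced by intervals

A basis is *asymptotic $\ell_p$* if (A) holds for vectors with successive supports. Question 4 of [DFKO] asks whether $L_p$, $p>2$, contains a normalized unconditional asymptotic $\ell_p$ basic sequence that is not equivalent to the unit vector basis of $\ell_p$. The following example, which I have not seen elsewhere, shows that it does.

Let $r=p/2$ and $\gamma=1-1/r>0$. Let $G_n$ be the space of scalar sequences indexed by $\{1,\dots,2^{n^2}\}$, with norm given by
$$\|a\|^p=\sum_i|a_i|^p+\frac1n\sum_I\psi_I(a),\qquad\psi_I(a)=|I|^{1-r}\Big(\sum_{i\in I}|a_i|^2\Big)^r.$$
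Here $I$ runs over the dyadic subintervals of the index set. The space $G=(\sum_nG_n)_{\ell_p}$ is isometric to a subspace of an $\ell_p$-sum of Euclidean spaces, so it embeds into $L_p$. Its natural basis, listed in the order $G_1,G_2,\dots$, is 1-unconditional.

Fix an index $t$ of $G_n$. Let $I_0\subset I_1\subset\cdots$ be the dyadic intervals containing $t$, so that $|I_l|=2^l$, and let $I_{-1}=\emptyset$. Put $\beta_h=(\sum_{i\in I_h\setminus I_{h-1}}|a_i|^p)^{1/r}$. Hölder's inequality gives $\psi_{I_l}(a)^{1/r}\le\sum_{h\le l}2^{-(l-h)\gamma}\beta_h$. By the triangle inequality in $\ell_r$,
$$\sum_{I\ni t}\psi_I(a)\le H\sum_i|a_i|^p,\qquad H=(1-2^{-\gamma})^{-r}.\tag{7}$$

In particular the basis vectors satisfy $1\le\|e_t\|^p\le1+H$. But the all-ones vector of $G_n$ has $\|\mathbf 1\|^p>n\,2^{n^2}$, because $\psi_I(\mathbf 1)=|I|$. So the normalized basis of $G$ is not equivalent to the unit vector basis of $\ell_p$.

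Now let $x_1,\dots,x_k\in G_n$ have successive supports, where $k\le n$. An interval that meets two of the supports contains one of the at most $k$ points $\max\operatorname{supp}x_j$. For every other interval, $\psi_I(\sum x_j)=\sum\psi_I(x_j)$. Each $\psi_I$ is also superadditive on disjoint vectors. By (7),
$$\sum_j\|x_j\|^p\le\Big\|\sum_jx_j\Big\|^p\le\Big(1+\frac{kH}{n}\Big)\sum_j\|x_j\|^p\le(1+H)\sum_j\|x_j\|^p.$$
Summing over $n\ge k$ gives the same outer bounds for any $k$ successive vectors in $(\sum_{n\ge k}G_n)_{\ell_p}$. So the basis of $G$ is asymptotic $\ell_p$. ∎
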